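\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\G{{\cal G}}
\def\B{\mathsf{B}}
\def\Lt{{\mathsf{L}}}
\def\luc{{\mathsf{LUC}}}
\def\lu{{\luc(\G)^*}}
\def\rp{\mathsf{RP}}
\def\BLip{\mathsf{BLip}_{\mathsf b}^{+}}
\def\UMeas{\mathsf{M_u}}

\title{\bf A short proof that one point determines the topological
centre of $\luc(\G)^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological centre of the Banach algebra $\lu$ of a topological
group $\G$ consists of the elements that act $w^*$-continuously by
left multiplication. Ferri, Neufang and Pachl showed that, under a
cardinality condition satisfied by every non-compact locally compact
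group and by many other groups, this continuity can be tested along
one convergent net in $\G^{\luc}\setminus\G$. We give a short,
self-contained proof of their theorem in its full generality. It
rests on one elementary lemma about translates of finite sets and on
the formula for extending a Lipschitz function.
\end{abstract}

\section{Introduction}

For a locally compact group $\G$, Lau \cite{lau} identified the
topological centre of $\lu$ with the measure algebra of $\G$. Neufang
\cite{unified} found a proof by factorization, and this method was
carried beyond locally compact groups by Ferri and Neufang
\cite{ferrineufang} and by Pachl \cite{ambitable}. In that setting
uniform measures take the place of Radon measures. Dales, Lau and
Strauss \cite{dales} and Budak, I\c s\i k and Pym \cite{budak} showed
that membership of the topological centre can be decided at very few
points; by \cite{budak}, one point is enough for a non-compact locally
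compact group. Ferri, Neufang and Pachl \cite[Theorem 3.2]{fnp} then
answered a question of Dales by proving a one-point theorem for all
groups with the property ($\dagger$) recalled in
Theorem~\ref{th:main}.

The purpose of this note is to simplify the proof of that theorem. The
argument in \cite{fnp} combines a factorization theorem, proved with a
net of cut-off functions, with a characterization of uniform measures
by special nets converging to zero. It also draws on four results of
\cite{ambitable}, among them a comparison of two covering numbers
which depends in turn on a partition lemma. The proof given here
consists of Lemma~\ref{lemma:sep} and a direct construction, and it
takes no result from those papers for granted.

We first fix the notation, which follows \cite{fnp}. Let $\G$ be a
Hausdorff topological group with identity $e$, and let $\rp(\G)$ be
the family of its continuous right-invariant pseudometrics. The
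bounded complex functions that are uniformly continuous for the
uniformity generated by $\rp(\G)$ form the Banach space $\luc(\G)$.
Put $\Lt_yh(x):=h(yx)$. For $\mu,\nu\in\lu$ and $h\in\luc(\G)$, the
function $\nu\bullet h\in\luc(\G)$ and the convolution
$\mu\star\nu\in\lu$ are given by
\[
(\nu\bullet h)(y):=\langle\nu,\Lt_yh\rangle,\qquad
\langle\mu\star\nu,h\rangle:=\langle\mu,\nu\bullet h\rangle .
\]
We regard the elements of $\G$ as point evaluations. Their
$w^*$-closure in $\lu$ is the compact space $\G^{\luc}$. By
definition, $(\nu\bullet h)(y)$ is a $w^*$-continuous function of
$\nu$, and $(x\bullet h)(y)=h(yx)$ for $x\in\G$.

For $\Delta\in\rp(\G)$ let
\begin{align*}
\B(\Delta)&:=\{x\in\G:\Delta(e,x)<1\},\\
\BLip(\Delta)&:=\{f:\G\to[0,1]\;:\;|f(x)-f(y)|\le\Delta(x,y)
\text{ for all }x,y\in\G\}.
\end{align*}
A functional $\mu\in\lu$ is a \emph{uniform measure} if its
restriction to each $\BLip(\Delta)$ is continuous for the topology of
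pointwise convergence on $\G$. We write $\UMeas(\G)$ for the space of
uniform measures; their theory is developed in \cite{uniformmeasures}.

\begin{definition}
{\rm Let $S$ be a subsemigroup of $\lu$, with the $w^*$-topology. Its
\emph{topological centre} $\Lambda(S)$ consists of those $\mu\in S$
for which $\rho\mapsto\mu\star\rho$ is continuous on $S$. A set
$E\subseteq S$ is a \emph{DTC-set for $S$} if, for $\mu\in S$,
continuity of this map at every point of $E$ implies
$\mu\in\Lambda(S)$.}
\end{definition}

The underlying strategy is inherited. Copying functions onto disjoint
translates of an exhausting family of sets, and recovering them at
cluster points, is Neufang's factorization method \cite{unified}. The
passage to a convergent subnet of those cluster points is taken from
\cite{fnp}. The extension formula is McShane's \cite{mcshane}, and
functions prescribed on translates of finite sets are extended in a
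similar way in \cite{ambitable}, \cite{another} and \cite{glasner}.

The savings come from three changes. First, we exhaust $\G$ by finite
unions of translates of one ball and copy each function unaltered onto
translates of these unions. The nets that recover the functions are
then eventually constant at each point, so no cut-off functions are
needed. Secondly, we test a functional at an arbitrary point of
discontinuity, which removes the characterization of uniform measures
and its reduction to the zero function. Thirdly, we separate finite
sets directly from ($\dagger$), without a second covering number. This
last step is the subject of the next section.

\section{The separation lemma}

Two cardinal numbers enter the statement of the theorem.

\begin{definition}
{\rm For $\Delta\in\rp(\G)$, let $\eta^{\sharp}(\Delta)$ be the
smallest cardinality of a set $A\subseteq\G$ with $\G=\B(\Delta)A$.
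Let $\mathfrak{B}_{\G}$ be the smallest infinite cardinal $\kappa$
such that $\eta^{\sharp}(\Delta)\le\kappa$ for all
$\Delta\in\rp(\G)$.}
\end{definition}

By right invariance, $\B(\Delta)a$ is the open ball of radius $1$
about $a$. The distance between two sets is the infimum of the
distances between their points, with $\inf\emptyset=\infty$.

The following lemma replaces Theorem~5 and Lemma~8 of
\cite{ambitable}. The use of the set $P\cup Pz^{-1}P$ in its proof
comes from Neumann's covering argument \cite{neumann}, as adapted in
\cite{bouziad} and \cite{ambitable}.

\begin{lemma}\label{lemma:sep}
Let $\Delta\in\rp(\G)$ be such that $\kappa:=\eta^{\sharp}(\Delta)$ is
infinite, and let $F_i$, $i<\kappa$, be finite subsets of $\G$. Then
there are $x_i\in\G$ such that $\Delta(F_ix_i,F_jx_j)\ge\frac12$
whenever $i\ne j$.
\end{lemma}

\begin{proof}
It suffices to show that for every finite $F\subseteq\G$ and every
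$P\subseteq\G$ with $|P|<\kappa$ there is $x\in\G$ with
$\Delta(Fx,P)\ge\frac12$. The $x_j$ can then be chosen recursively,
taking $F=F_j$ and $P=\bigcup_{i<j}F_ix_i$.

We use induction on $|F|$, for all $P$ at once. The case $F=\emptyset$
is trivial, so we pass from $F$ to $F\cup\{a\}$. As $|P|<\kappa$,
there is $z\in\G$ with $\Delta(z,P)\ge1$. As
$|P\cup Pz^{-1}P|<\kappa$, the induction hypothesis gives $x$ with
\[
\Delta(Fx,\,P\cup Pz^{-1}P)\ge\tfrac12 .
\]
If $\Delta(ax,P)\ge\frac12$, then $x$ serves for $F\cup\{a\}$.
Otherwise $\Delta(ax,p)<\frac12$ for some $p\in P$, and
$x':=xp^{-1}z$ serves, because by right invariance
\begin{align*}
\Delta(Fx',P)&=\Delta(Fx,Pz^{-1}p)\ge\tfrac12,\\
\Delta(ax',P)&\ge\Delta(z,P)-\Delta(ax',z)\ge1-\Delta(ax,p)>\tfrac12 .
\qedhere
\end{align*}
\end{proof}

\section{One-point DTC-sets for $\lu$ and $\G^{\luc}$}

We can now prove the theorem of Ferri, Neufang and Pachl.

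\begin{theorem}\label{th:main}
Suppose that the topological group $\G$ satisfies
\begin{itemize}
\item[{\rm($\dagger$)}] $\eta^{\sharp}(\Delta_0)=\mathfrak{B}_{\G}$
for some $\Delta_0\in\rp(\G)$.
\end{itemize}
Then $\G^{\luc}\setminus\G$ contains a point $\nu$ and a net
$(\nu_\gamma)_{\gamma\in\Gamma}$ such that:
\begin{itemize}
\item[{\rm({\bf 1})}] $\nu_\gamma\to\nu$ in $\G^{\luc}$;
\item[{\rm({\bf 2})}] every $\mu\in\lu$ for which
$\mu\star\nu_\gamma\to\mu\star\nu$ in the $w^*$-topology belongs to
$\UMeas(\G)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The net.} Put $\kappa:=\mathfrak{B}_{\G}$,
$\Delta_1:=6\Delta_0$ and $U:=\B(\Delta_1)$. Since
$\kappa=\eta^{\sharp}(\Delta_0)\le\eta^{\sharp}(\Delta_1)\le\kappa$,
we have $\G=UD$ for some set $D$ of cardinality $\kappa$. Let $I$ be
the set of non-empty finite subsets of $D$, directed by inclusion, so
that $|I\times I|=\kappa$. Lemma~\ref{lemma:sep}, applied to
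$\Delta_0$, gives points $x_{K,F}\in\G$ for $(K,F)\in I\times I$ such
that the sets $Fx_{K,F}$ are at mutual $\Delta_1$-distance at least
$3$. Hence the \emph{blocks} $UFx_{K,F}$ are at mutual
$\Delta_1$-distance at least $1$.

For each $K\in I$ let $\nu_K\in\G^{\luc}$ be a cluster point of
$(x_{K,F})_{F\in I}$. By compactness, $(\nu_K)_{K\in I}$ has a subnet
$\nu_\gamma=\nu_{K(\gamma)}$ converging to some $\nu\in\G^{\luc}$.
Thus ({\bf 1}) holds.

\smallskip
\emph{Its action on functions.} Let $\Delta\in\rp(\G)$ with
$\Delta\ge\Delta_1$, and let $(f_K)_{K\in I}$ be a net in
$\BLip(\Delta)$ with pointwise limit $f$. On the union $T$ of the
blocks, which are disjoint, define
\[
h(yx_{K,F}):=f_K(y)\qquad(K,F\in I,\ y\in UF).
\]
Then $|h(v)-h(w)|\le\Delta(v,w)$ for $v,w\in T$. Within one block this
follows from right invariance, and for points of different blocks it
holds because $0\le h\le1\le\Delta(v,w)$. So the formula
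$z\mapsto\min\{1,\inf_{w\in T}(h(w)+\Delta(z,w))\}$ extends $h$ to a
member of $\BLip(\Delta)$, again denoted by $h$. Each $y\in\G$ lies in
$UF$ for all sufficiently large $F$, and for those $F$ we have
$(x_{K,F}\bullet h)(y)=f_K(y)$. Passing to the cluster point $\nu_K$,
and then to the limit in $\gamma$, we obtain
\begin{equation}\label{eq:key}
\nu_K\bullet h=f_K\quad(K\in I),\qquad \nu\bullet h=f. \tag{$*$}
\end{equation}

In particular, take for $f_K$ the constant $1/|K|$, so that $f=0$.
Then $h$ is not constant, and hence neither is any translate
$x\bullet h$ with $x\in\G$. But the functions in \eqref{eq:key} are
constant. Therefore $\nu$ and all the $\nu_K$ lie outside $\G$.

\smallskip
\emph{Proof of} ({\bf 2}). Let $\mu\in\lu\setminus\UMeas(\G)$. Then
for some $\Delta\in\rp(\G)$ the restriction of $\mu$ to
$\BLip(\Delta)$ is discontinuous at some $f$. Replacing $\Delta$ by
$\Delta+\Delta_1$, we may assume that $\Delta\ge\Delta_1$. Since
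$\eta^{\sharp}(n\Delta)\le\kappa$ for $n=1,2,\dots$, there is a
$\Delta$-dense subset of $\G$ of cardinality at most $\kappa$; list it
as $\{y_a:a\in D\}$. By the discontinuity at $f$, there are
$\varepsilon>0$ and functions $f_K\in\BLip(\Delta)$, $K\in I$, with
\[
|\langle\mu,f_K-f\rangle|\ge\varepsilon
\qquad\text{and}\qquad
|f_K(y_a)-f(y_a)|<1/|K|\quad\text{for all }a\in K .
\]
For $y\in\G$ and $a\in K$ we have
$|f_K(y)-f(y)|\le2\Delta(y,y_a)+1/|K|$, so $f_K\to f$ pointwise. With
$h$ as in \eqref{eq:key},
\[
|\langle\mu\star\nu_\gamma-\mu\star\nu,\,h\rangle|
=|\langle\mu,\,f_{K(\gamma)}-f\rangle|\ge\varepsilon
\qquad\text{for every }\gamma .
\]
Hence $\mu\star\nu_\gamma$ does not $w^*$-converge to $\mu\star\nu$.
\end{proof}

The statement about DTC-sets follows as in \cite[Corollary 3.3]{fnp}.
Here, and only here, we use the known fact that
$\UMeas(\G)\subseteq\Lambda(\lu)$ for every topological group
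\cite[Proposition 4.2]{ferrineufang}.

\begin{corollary}
Let $\G$ satisfy {\rm($\dagger$)} and let $\nu$ be as in
Theorem~\ref{th:main}. For every subsemigroup $S$ of $\lu$ that
contains $\G^{\luc}\setminus\G$, we have
$\Lambda(S)=\UMeas(\G)\cap S$, and $\{\nu\}$ is a DTC-set for $S$.
\end{corollary}

\begin{proof}
The point $\nu$ and the net $(\nu_\gamma)$ lie in $S$. So if
$\mu\in S$ and the map $\rho\mapsto\mu\star\rho$ on $S$ is continuous
at $\nu$, then $\mu\in\UMeas(\G)\cap S\subseteq\Lambda(S)$.
Conversely, this map is continuous at $\nu$ for every
$\mu\in\Lambda(S)$.
\end{proof}

The corollary applies in particular to $S=\lu$ and to $S=\G^{\luc}$.
As observed in \cite{fnp}, property ($\dagger$) holds for non-compact
locally compact groups, for non-precompact groups with
$\mathfrak{B}_{\G}=\aleph_0$, and whenever $\mathfrak{B}_{\G}$ is a
successor cardinal.

In the proof above, ($\dagger$) ensures that the number of blocks we
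can separate is at least the density of every $\Delta\in\rp(\G)$. The
question raised in \cite{fnp}, whether the theorem holds for all
non-precompact groups, is not settled by this argument.

\end{document}
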